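# A short proof of the eigenvalue formulas for the schemes of quadratic and symmetric bilinear forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt determined the $P$- and $Q$-numbers of the association schemes of quadratic forms and of symmetric bilinear forms over $\mathbb F_q$. We prove his theorem by a single induction that covers both schemes and all characteristics. The character sums are collected into a polynomial. At a nondegenerate form, a rank argument gives all the roots of this polynomial. At a degenerate form, one deletes a variable. No previously known eigenvalues or valencies are used.

## 1. Introduction

### The theorem

Let $q$ be a prime power. Let $\mathcal Q$ be the space of quadratic forms on $\mathbb F_q^m$, and $\mathcal S$ the space of symmetric bilinear forms, identified with symmetric matrices. A *form* is an element of either space. For $Y\in\mathcal Q$ put $Y(x,y)=Y(x+y)-Y(x)-Y(y)$, and for $Y\in\mathcal S$ put $Y(x)=Y(x,x)$. In both cases
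$$\operatorname{rad}Y=\{x: Y(x)=0\text{ and }Y(x,y)=0\text{ for all }y\},\qquad \operatorname{rk}Y=m-\dim\operatorname{rad}Y .$$

The orbits of $\mathbb F_q^*\times \mathrm{GL}_m(\mathbb F_q)$ on forms, which we call *classes*, are well known [1, 6]. The quadratic classes have these representatives:

- class $(2s,1)$: the form $x_1x_2+\dots+x_{2s-1}x_{2s}$;
- class $(2s,-1)$: the same, with the last product replaced by the norm form of $\mathbb F_{q^2}/\mathbb F_q$;
- class $2s+1$: the form $x_1x_2+\dots+x_{2s-1}x_{2s}+x_{2s+1}^2$.

For odd $q$, the class of $Y\in\mathcal S$ is that of the quadratic form $Y(x)$. For even $q$, a form $Y\in\mathcal S$ of rank $2s+1$ has class $2s+1$. One of rank $2s$ has class $(2s,1)$ if it is alternating and class $(2s,-1)$ otherwise. We write $\mathcal Q_i$ and $\mathcal S_i$ for the classes.

Fix a nontrivial additive character $\chi$ of $\mathbb F_q$. For a quadratic form $\Phi(x)=x^TAx$ and a symmetric matrix $S$, put
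$$\langle \Phi,S\rangle=\langle S,\Phi\rangle=\chi(\operatorname{tr}AS).$$
This identifies each space with the character group of the other. The classes define two dual translation association schemes [15]. As for any translation scheme [5], the $Q$- and $P$-numbers of the scheme on $\mathcal Q$ are the character sums
$$Q_k(i)=\sum_{Y\in\mathcal S_k}\langle X,Y\rangle\quad(X\in\mathcal Q_i),\qquad P_i(k)=\sum_{Y\in\mathcal Q_i}\langle X,Y\rangle\quad(X\in\mathcal S_k).$$
They are also, respectively, the $P$- and $Q$-numbers of the scheme on $\mathcal S$.

Let ${a\brack b}$ be the Gaussian binomial coefficient in base $q^2$. For $M\ge0$ put $n=\lfloor M/2\rfloor$. Let $c=q^{M-1}$ if $M$ is even and $c=q^M$ if $M$ is odd. For $0\le r,s\le n$, the generalised Krawtchouk numbers [3, 4] are
$$F^{(M)}_r(s)=\sum_{j=0}^r(-1)^{r-j}q^{(r-j)(r-j-1)}{n-j\brack n-r}{n-s\brack j}c^j .$$
They are zero for all other $r$.

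The sums involving the zero class are trivial: $Q_{0,1}(i)=P_{0,1}(k)=1$, $Q_k(0,1)=|\mathcal S_k|$ and $P_i(0,1)=|\mathcal Q_i|$. The theorem gives all the others.

**Theorem 1** (Schmidt [14, Theorems 3.1 and 3.2]). *Put $(\alpha_\epsilon,\beta_r)=(\frac12,\frac12q^r)$ for odd $q$, and $(\alpha_\epsilon,\beta_r)=(\frac{1-\epsilon}2,1)$ for even $q$. At every nonzero class,*
$$\begin{aligned}
Q_{2r+1}(2s+1)&=-q^{2r}F^{(m-1)}_r(s),\\
Q_{2r+1}(2s,\tau)&=-q^{2r}F^{(m-1)}_r(s-1)+\tau q^{m-s+2r}F^{(m-2)}_r(s-1),\\
Q_{2r,\epsilon}(2s+1)&=\alpha_\epsilon q^{2r}F^{(m-1)}_r(s)+\epsilon\beta_rF^{(m)}_r(s),\\
Q_{2r,\epsilon}(2s,\tau)&=\alpha_\epsilon\big[q^{2r}F^{(m-1)}_r(s-1)-\tau q^{m-s+2r-2}F^{(m-2)}_{r-1}(s-1)\big]+\epsilon\beta_rF^{(m)}_r(s).
\end{aligned}$$
*For odd $q$ we have $P_k(i)=Q_k(i)$. For even $q$,*
$$\begin{aligned}
P_{2r+1}(2s+1)&=-q^{2r}F^{(m-1)}_r(s), &2P_{2r,\epsilon}(2s+1)&=q^{2r}F^{(m-1)}_r(s)+\epsilon q^rF^{(m)}_r(s),\\
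P_{2r+1}(2s,-1)&=-q^{2r}F^{(m-1)}_r(s-1), &2P_{2r,\epsilon}(2s,-1)&=q^{2r}F^{(m-1)}_r(s-1)+\epsilon q^rF^{(m)}_r(s),\\
P_{2r+1}(2s,1)&=(q^m-q^{2r})F^{(m)}_r(s), &2P_{2r,\epsilon}(2s,1)&=q^r(q^r+\epsilon)F^{(m)}_r(s).
\end{aligned}$$

### Previous proofs

Hou [9] found the $P$-numbers for $q=2$. Recursions were given in [8] and special cases in [2]. Schmidt settled odd $q$ in [13] and even $q$ in [14]. Kawamura [10] gave another derivation for symmetric matrices in the self-dual setting of odd $q$, also by solving recursions.

The only proof of the full theorem known to me is that of [14]. It has four parts.

1. Two recurrences for the character sums are established. For even $q$ this takes Schur complement calculations with $1\times1$ and $2\times2$ pivots. For odd $q$ they are imported from [13].
2. The recurrences are solved, using the valency formulas of MacWilliams [11] and McEliece [12] as initial values.
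3. The two classes of each even rank are separated. For even $q$ this uses the eigenvalues of the alternating forms scheme [4]. For odd $q$ it uses another lemma of [13].
4. The $P$-numbers are obtained by a second computation, using the orthogonality relations for the numbers $F^{(M)}_r(s)$.

### What is new

The contribution of this paper is a direct proof of the symmetric statement below. Write $\mathbb E$ for a uniform average, and put
$$f_{M,s}(t)=\sum_rF^{(M)}_r(s)\,t^r,\qquad \gamma(Y)=\mathbb E_{a\in\mathbb F_q^*,\;x\in\mathbb F_q^m}\ \chi(aY(x)).$$
From now on, $(\mathcal X,\mathcal Y)$ is either $(\mathcal Q,\mathcal S)$ or $(\mathcal S,\mathcal Q)$.

**Theorem 2.** *For all $q$, all $m\ge0$ and every $X\in\mathcal X$ of rank $\rho$,*
$$\sum_{Y\in\mathcal Y}\langle X,Y\rangle\, t^{\lceil \operatorname{rk}Y/2\rceil}=f_{m+1,\lceil\rho/2\rceil}(t),\tag{I}$$
$$\sum_{Y\in\mathcal Y}\langle X,Y\rangle\, t^{\lfloor \operatorname{rk}Y/2\rfloor}=q^m\gamma(X)\,f_{m,\lfloor\rho/2\rfloor}(t),\tag{II}$$
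$$\sum_{Y\in\mathcal Y}\langle X,Y\rangle\,\gamma(Y)\, t^{\lfloor \operatorname{rk}Y/2\rfloor}=f_{m,\lfloor\rho/2\rfloor}(t).\tag{III}$$

Coefficient by coefficient, these identities are [14, Propositions 3.6 and 3.7], where they are deduced after the $Q$-numbers have been computed. Here one induction proves all three, in both directions, and Theorem 1 follows by reading off coefficients.

The key observation is Lemma 4, which hands us all the roots of these polynomials when $X$ is nondegenerate. The remaining step is then a plain count of extensions of a form. None of the four parts above is needed. Beyond the definitions and normal forms already given, we use only orthogonality of characters, the $q$-binomial theorem, the $q$-Pascal rule, and the fact that a Hermitian matrix over $\mathbb F_{q^2}$ is congruent to $\operatorname{diag}(1,\dots,1,0,\dots,0)$.

Several ingredients are classical. Grouping the ranks $2r-1$ and $2r$ is Egawa's idea [7]. The identities in Lemma 3 appear in coefficient form in [3, 14]. For symmetric matrices, the count in Lemma 5(a) goes back to MacWilliams [11], and summing over extensions is also the basic device of [10]. Our notion of degree imitates the usual one in polynomial association schemes [5]. All three lemmas are proved here.

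## 2. Three lemmas

### The polynomials

Put $(t)_k=\prod_{i=0}^{k-1}(1-q^{2i}t)$. The $q$-binomial theorem says that $(t)_k=\sum_i(-1)^iq^{i(i-1)}{k\brack i}t^i$. Summing the definition of $F^{(M)}_r(s)$ against $t^r$ therefore gives
$$f_{M,s}(t)=\sum_{j=0}^{n-s}{n-s\brack j}(ct)^j\,(t)_{n-j}.\tag{1}$$
In particular, $f_{M,s}(0)=1$ and $f_{M,n}(t)=(t)_n$.

**Lemma 3.** *For $0\le s\le n=\lfloor M/2\rfloor$,*
$$f_{M+2,s+1}(t)=(1-t)f_{M,s}(q^2t),\tag{2}$$
$$f_{M+1,s}(t)=(1-t)f_{M,s}(q^2t)+q^Mt\,f_{M,s}(t).\tag{3}$$

*Proof.* By (1),
$$(1-t)f_{M,s}(q^2t)=\sum_j{n-s\brack j}(q^2ct)^j(t)_{n+1-j}.$$
This is (2), because $M+2$ has parameters $(n+1,q^2c)$ in place of $(n,c)$.

If $M=2n$, then $M+1$ has parameters $(n,q^2c)$. The $j$th term on the right of (3) is the $j$th term of (1) multiplied by $q^{2j}(1-q^{2n-2j}t)+q^{2n}t=q^{2j}$, as required.

If $M=2n+1$, then $c=q^M$, and $M+1$ has parameters $(n+1,c)$. On the right of (3), the term $(ct)^j(t)_{n+1-j}$ has coefficient $q^{2j}{n-s\brack j}+{n-s\brack j-1}={n+1-s\brack j}$, as required. ∎

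### Functions of low degree

We first evaluate $\gamma$. For a quadratic normal form and fixed $a\ne0$, the average over $x$ factors over the blocks.

- A block $x_ix_{i+1}$ contributes $1/q$.
- The norm takes each nonzero value $q+1$ times, so it contributes $(1-(q+1))/q^2=-1/q$.
- These factors do not depend on $a$. A block $x_i^2$, averaged over $a$ as well, contributes $\frac1q-\frac{q-1}{q}\cdot\frac1{q-1}=0$.

Call the case "$\mathcal Y=\mathcal S$ and $q$ even" *exceptional*. In that case $Y(x)$ is the square of a linear form, which is zero exactly when $Y$ is alternating. Alternating forms have even rank. Hence, for $Y\in\mathcal Y$,
$$\gamma(Y)=\begin{cases}0&\text{if }\operatorname{rk}Y\text{ is odd},\\ \epsilon q^{-r}&\text{if }Y\text{ has class }(2r,\epsilon),\text{ outside the exceptional case},\\ (1+\epsilon)/2&\text{if }Y\text{ has class }(2r,\epsilon),\text{ in the exceptional case}.\end{cases}\tag{4}$$

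Say that $\varphi:\mathcal Y\to\mathbb C$ has *degree at most $d$* if it is a linear combination of characters $\langle Z,\cdot\rangle$ with $Z\in\mathcal X$ and $\operatorname{rk}Z\le d$. Rank is subadditive, since $\operatorname{rad}(Z+Z')\supseteq\operatorname{rad}Z\cap\operatorname{rad}Z'$. So degree bounds add when functions are multiplied. By orthogonality of characters,
$$\sum_{Y\in\mathcal Y}\langle X,Y\rangle\varphi(Y)=0\qquad\text{if }\varphi\text{ has degree less than }\operatorname{rk}X.\tag{5}$$

Let $\ell_x$ be the linear form $u\mapsto x^Tu$. The definition of the pairing gives
$$\begin{aligned}
\langle axx^T,Y\rangle&=\chi(aY(x)),&\langle xy^T+yx^T,Y\rangle&=\chi(Y(x,y))&&(Y\in\mathcal Q),\\
\langle a\ell_x^2,Y\rangle&=\chi(aY(x)),&\langle a\ell_x\ell_y,Y\rangle&=\chi(aY(x,y))&&(Y\in\mathcal S).
\end{aligned}\tag{6}$$

**Lemma 4.** *The function $\gamma$ has degree at most $1$. The functions $q^{-2\lceil\operatorname{rk}Y/2\rceil}$ and $q^{-2\lfloor\operatorname{rk}Y/2\rfloor}$ have degree at most $2$.*

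*Proof.* The first claim is immediate from (6).

Let $\varphi_v(Y)$ equal $q^{-\operatorname{rk}Y}$ for even rank and $vq^{-\operatorname{rk}Y}$ for odd rank. The two functions in question are $\varphi_{1/q}$ and $\varphi_q$. Since $\varphi_v$ is affine in $v$, it suffices to find two values of $v$ for which $\varphi_v$ has degree at most $2$.

By (6), $\mathbb E_{x,y}\,\chi(Y(x,y))$ has degree at most $2$. It equals $q^{-b}$, where $b$ is the rank of the bilinear form $Y(x,y)$. We have $b=\operatorname{rk}Y$, except that $b=\operatorname{rk}Y-1$ for quadratic forms of odd rank when $q$ is even. So this function is $\varphi_1$ or $\varphi_q$.

If $\mathcal Y=\mathcal Q$, a second value is $v=0$, because $\varphi_0=\gamma^2$ by (4).

If $\mathcal Y=\mathcal S$, a second value is $v=-1$. To see this, regard $Y$ as a Hermitian matrix over $\mathbb F_{q^2}=\mathbb F_q(\theta)$. After diagonalisation, $\bar z^TYz$ is a sum of $\operatorname{rk}Y$ norms, so
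$$\mathbb E_{z\in\mathbb F_{q^2}^m}\,\chi(\bar z^TYz)=(-1/q)^{\operatorname{rk}Y}=\varphi_{-1}(Y).$$
For $z=x+\theta y$, (6) shows that $\chi(\bar z^TYz)=\langle Z,Y\rangle$ with $Z=\ell_x^2+(\theta+\bar\theta)\ell_x\ell_y+\theta\bar\theta\,\ell_y^2$. This form has rank at most $2$. ∎

### Adding a variable

**Lemma 5.** *Let $Y'$ be a form of rank $k$ on the hyperplane $W=\{x:x_m=0\}$. It has $q^m$ extensions $Y$ to $\mathbb F_q^m$, each of rank $k$, $k+1$ or $k+2$.*

*(a) For $j\in\{k,k+1\}$, exactly $q^j$ extensions have rank at most $j$.*

*(b) The extensions of rank $k$ satisfy $\gamma(Y)=\gamma(Y')$. The sum of $\gamma(Y)$ over all extensions is $q^{m-1}\gamma(Y')$.*

*Proof.* Let $e$ be the last basis vector and $R=\operatorname{rad}Y'$. An extension amounts to a free choice of the linear form $\lambda=Y(\cdot,e)$ on $W$ and the scalar $Y(e)$. We have $W\cap\operatorname{rad}Y=R\cap\ker\lambda$.

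(a) Suppose that $\lambda(u)\neq0$ for some $u\in R$. Then $Y(u,x)=x_m\lambda(u)$ forces $\operatorname{rad}Y\subseteq W$, so $\operatorname{rk}Y=k+2$.

The other $q^{k+1}$ extensions have $W\cap\operatorname{rad}Y=R$. Their rank is $k$ if $\operatorname{rad}Y$ meets $e+W$, and $k+1$ otherwise. Each of the $q^{m-1}$ vectors of $e+W$ lies in the radical of exactly one extension. A radical that meets $e+W$ does so in $|R|=q^{m-1-k}$ vectors. So exactly $q^k$ extensions have rank $k$.

(b) If $v\in(e+W)\cap\operatorname{rad}Y$, then $Y(w+bv)=Y'(w)$ for $w\in W$ and $b\in\mathbb F_q$. Hence $\gamma(Y)=\gamma(Y')$.

Finally, $Y(e)$ is the coefficient of $x_m^2$ in $Y(x)$. Summing $\chi(aY(x))$ over all extensions therefore gives $0$ if $x\notin W$, and $q^m\chi(aY'(x))$ if $x\in W$. Now average over $a$ and $x$. ∎

## 3. Proof of Theorem 2

In cases (I), (II), (III), let $(\delta,\omega)$ be $(1,1)$, $(0,1)$, $(0,\gamma)$, respectively. Put $h(Y)=\lfloor(\operatorname{rk}Y+\delta)/2\rfloor$, $M=m+\delta$ and $s=h(X)$. The left-hand side is then
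$$G_X(t)=\sum_{Y\in\mathcal Y}\langle X,Y\rangle\,\omega(Y)\,t^{h(Y)} .$$

**Constant terms.** In (I) and (III), only $Y=0$ contributes to $G_X(0)$, so $G_X(0)=1$. In (II), the forms of rank at most $1$ contribute. Each of them equals $axx^T$, or $a\ell_x^2$, for exactly $q-1$ pairs $(a,x)\in\mathbb F_q^*\times\mathbb F_q^m$. So $G_X(0)=q^m\gamma(X)$ by (6).

Since $f_{M,s}(0)=1$, it remains to show that *$G_X$ is a scalar multiple of $f_{M,s}$*. We use induction on $m$.

**The case $\operatorname{rk}X=m$.** This includes $m=0$. Here $s=n=\lfloor M/2\rfloor$, and $G_X$ is a polynomial of degree at most $n$. For $0\le j<n$, Lemma 4 shows that the function $\omega\,q^{-2jh}$ on $\mathcal Y$ has degree at most
$$2j+1-\delta\le 2n-1-\delta<m .$$
By (5), $G_X(q^{-2j})=0$ for these $n$ values of $j$. Hence $G_X$ is a scalar multiple of $(t)_n=f_{M,n}(t)$.

**The case $\operatorname{rk}X<m$.** The substitution $(A,S)\mapsto(L^TAL,\,L^{-1}SL^{-T})$, for invertible $L$, preserves the pairing, ranks and $\gamma$. So we may assume that the last basis vector lies in $\operatorname{rad}X$. Let primes denote restriction to $W$. Then $\operatorname{rk}X'=\operatorname{rk}X$ and $\langle X,Y\rangle=\langle X',Y'\rangle$.

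Fix $Y'$ and put $r=h(Y')$. Every extension $Y$ has $h(Y)\in\{r,r+1\}$. Lemma 5 gives the following sums of $\omega(Y)$.

| Case | $\operatorname{rk}Y'$ | over extensions with $h(Y)=r$ | over all extensions |
|---|---|---|---|
| (I) | $2r-1$ or $2r$ | $q^{2r}$ | $q^m$ |
| (II) | $2r$ or $2r+1$ | $q^{2r+1}$ | $q^m$ |
| (III) | $2r$ or $2r+1$ | $q^{2r}\gamma(Y')$ | $q^{m-1}\gamma(Y')$ |

In the first sum of row (III), only extensions of rank $2r$ contribute. If $\operatorname{rk}Y'=2r+1$, there are none, and $\gamma(Y')=0$ as well.

In every row the two sums are $\kappa\,\omega(Y')q^{2r}$ and $\kappa\,\omega(Y')q^{M-1}$, where $\kappa=q$ in (II) and $\kappa=1$ otherwise. Thus
$$\sum_{Y\text{ extends }Y'}\omega(Y)\,t^{h(Y)}=\kappa\,\omega(Y')\big[q^{2r}t^r+(q^{M-1}-q^{2r})t^{r+1}\big].$$
Multiplying by $\langle X',Y'\rangle$ and summing over $Y'$ gives
$$G_X(t)=\kappa\big[(1-t)\,G_{X'}(q^2t)+q^{M-1}t\,G_{X'}(t)\big].$$
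By induction, $G_{X'}$ is a scalar multiple of $f_{M-1,s}$. By (3), $G_X$ is a scalar multiple of $f_{M,s}$. ∎

## 4. Proof of Theorem 1

Fix $X\in\mathcal X$ of rank $\rho$, and put $s=\lfloor\rho/2\rfloor$. Let $N_k$ be the sum of $\langle X,Y\rangle$ over class $k$ of $\mathcal Y$. These are the $Q$-numbers if $\mathcal Y=\mathcal S$ and the $P$-numbers if $\mathcal Y=\mathcal Q$. Put
$$E_r=N_{2r,1}+N_{2r,-1},\qquad E=\sum_rE_rt^r,\qquad O=\sum_rN_{2r+1}t^r .$$

By (4), identity (III) says that $N_{2r,1}=F^{(m)}_r(s)$ in the exceptional case, and that $N_{2r,1}-N_{2r,-1}=q^rF^{(m)}_r(s)$ otherwise. Hence
$$N_{2r,\epsilon}=\begin{cases}\frac{1-\epsilon}2E_r+\epsilon F^{(m)}_r(s)&\text{in the exceptional case},\\[2pt] \frac12E_r+\frac{\epsilon}2q^rF^{(m)}_r(s)&\text{otherwise}.\end{cases}\tag{7}$$

Identities (I) and (II) are two linear equations for $E$ and $O$:
$$E+tO=f_{m+1,\lceil\rho/2\rceil}(t),\qquad E+O=q^m\gamma(X)f_{m,s}(t).$$
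Their determinant is $1-t$, and (2) performs the division by $1-t$. For $\rho=2s+1$ we have $\gamma(X)=0$, so
$$E=-O=f_{m-1,s}(q^2t).\tag{8}$$
For $\rho=2s\ge2$,
$$\begin{aligned}E&=f_{m-1,s-1}(q^2t)-q^m\gamma(X)\,t\,f_{m-2,s-1}(q^2t),\\ O&=-f_{m-1,s-1}(q^2t)+q^m\gamma(X)\,f_{m-2,s-1}(q^2t).\end{aligned}\tag{9}$$
If $\rho=2s\ge0$ and $\gamma(X)=1$, we may use (3) instead of (2) to obtain
$$E=f_{m,s}(q^2t),\qquad O=q^mf_{m,s}(t)-f_{m,s}(q^2t).\tag{10}$$

Now take coefficients of $t^r$ and apply (7).

- For $X\in\mathcal Q$, equation (8) and equation (9) with $\gamma(X)=\tau q^{-s}$ give the four formulas for the $Q$-numbers.
- For $X\in\mathcal S$ and odd $q$, the equations are the same. So $P_k(i)=Q_k(i)$.
- For $X\in\mathcal S$ and even $q$, the three rows of $P$-numbers come from (8), from (9) with $\gamma(X)=0$, and from (10), in that order. ∎

**Remark.** Taking $X=0$ in (7) and (10) gives the valencies of both schemes. For even $q$ and $\mathcal Y=\mathcal S$, identity (III) is the Delsarte–Goethals eigenvalue formula for alternating forms in characteristic $2$. Both were inputs to the earlier proof and are consequences of this one.
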